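\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[The critical exponent for a priori estimates]{The critical exponent for a priori estimates of stationary solutions of the Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
d_1\Delta u-u+\frac{u^p}{v^q}+\sigma=0,\qquad d_2\Delta v-v+\frac{u^r}{v^s}=0
\]
with Neumann boundary conditions in a bounded smooth domain of $\R^n$, under the standard condition $0<\frac{p-1}{r}<\frac{q}{s+1}$. For every Sobolev subcritical $p$ we prove upper and lower \textit{a priori} bounds, with no other restriction on $q,r,s$ or $\sigma\ge0$ and with explicit dependence on $d_1,d_2\in(0,\infty)$. We show that such bounds fail when $n\ge3$, $p>\max\{\frac{n+2}{n-2},r+1\}$ and $\sigma$ is small. Together with known estimates for $p<r+1$, this identifies $\max\{\frac{n+2}{n-2},r+1\}$ as the critical exponent for small $\sigma>0$. For $\sigma=0$ we also find supercritical exponents with $p<r+1$ for which positive steady states collapse uniformly to $(0,0)$, although the diffusion rates converge to positive limits.
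\end{abstract}
\maketitle

\section{Introduction}

A. Turing \cite{Tu} discovered that two reacting substances with unequal diffusion rates can form spatial patterns. One of the most studied models based on this mechanism is the activator-inhibitor system of A. Gierer and H. Meinhardt \cite{GM},
\begin{equation}\label{parabolic}
\left\{
\begin{array}{lll}
u_t=d_1\Delta u-u+\frac{u^p}{v^q}+\sigma & \text{in} & \Omega\times(0,T),\\[2pt]
\tau v_t=d_2\Delta v-v+\frac{u^r}{v^s} & \text{in} & \Omega\times(0,T),\\[2pt]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0 & \text{on} & \partial\Omega\times(0,T).
\end{array}
\right.
\end{equation}
The activator $u$ and the inhibitor $v$ are positive, $\Omega\subset\R^n$ is a bounded smooth domain with outer normal $\nu$, and $d_1,d_2,\tau>0$ and $\sigma\ge0$ are constants. The exponents are nonnegative, and we always assume
\begin{equation}\label{pqrs}
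0<\frac{p-1}{r}<\frac{q}{s+1},\qquad\text{so that}\qquad \delta:=qr-(p-1)(s+1)>0.
\end{equation}
Solutions of \eqref{parabolic} are global if $p<r+1$ \cite{J}, and may blow up if $p>r+1$ \cite{NST}. The patterns of the model are the nonconstant solutions of
\begin{equation}\label{GM}
\left\{
\begin{array}{lll}
d_1\Delta u-u+\frac{u^p}{v^q}+\sigma=0 & \text{in} & \Omega,\\[2pt]
d_2\Delta v-v+\frac{u^r}{v^s}=0 & \text{in} & \Omega,\\[2pt]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0 & \text{on} & \partial\Omega.
\end{array}
\right.
\end{equation}
By a solution we mean a smooth solution which is positive on $\overline\Omega$. Many particular solutions with spikes have been constructed, see for instance \cite{Ta2,NT2,WW}. Statements about the set of all solutions require \textit{a priori} estimates. We say that \eqref{GM} \emph{has a priori bounds} if for every compact set $D\subset(0,\infty)^2$ there is $C$ such that $C^{-1}\le u,v\le C$ for all solutions with $(d_1,d_2)\in D$.

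For $n=1$, I. Takagi \cite{Ta1,Ta2} proved that \eqref{pqrs} alone gives such bounds. For $n\ge2$, estimates under additional conditions were found by W.-M. Ni and I. Takagi \cite{NT1}, K. Masuda and K. Takahashi \cite{MT}, M. del Pino \cite{dP}, H. Jiang \cite{J}, and H. Jiang and W.-M. Ni \cite{JN}. The most general results we know are those of \cite{J,JN}. If $\sigma>0$, there are a priori bounds when $p<r+1$, and they are uniform in $d_2$ if also $\frac{p-1}{r}<\frac2n$. If $\sigma=0$, there is an upper bound when $q<s+1$. There is a lower bound when $r\max\{1,d_2/d_1\}<s+1$, or when $r<\frac{n}{n-2}$ and a further inequality holds, and a lower bound implies an upper bound when $p<r+1$. All these upper bounds require $p<r+1$, even in the plane. For the classical exponents $(p,q,r,s)=(2,1,2,0)$ and $\sigma=0$, these results stop at $n=3$.

The purpose of this paper is to find out how far Takagi's theorem extends to higher dimensions. Put $p_S=\frac{n+2}{n-2}$ for $n\ge3$, $p_S=\infty$ for $n\le2$, and
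\[
\Lambda=1+\min\Big\{d_1^{-n/2},\ \omega_n\Big(\frac{d_2}{d_1}\Big)\Big\},\qquad
\omega_n(t)=\begin{cases}\sqrt t,& n=1,\\ t/\log(2+t),& n=2,\\ t,& n\ge3.\end{cases}
\]
Our first main result removes every additional condition on $q,r,s$.

\begin{theorem}\label{main}
Let $p<p_S$. There is a constant $C=C(\Omega,p,q,r,s)$ such that, for all $d_1,d_2>0$ and $\sigma\ge0$, every solution of \eqref{GM} satisfies
\begin{equation}\label{rates}
\frac{u^{p-1}}{v^q}\le C,\qquad \frac{u^r}{v^{s+1}}\le C\Lambda,
\end{equation}
and
\begin{equation}\label{bounds}
C^{-1}e^{-C/\sqrt{d_1}}\ \le\ u,\ v^{\frac{s+1}{r}}\ \le\ 2\sigma+C\Lambda^{q/\delta}.
\end{equation}
In particular \eqref{GM} has a priori bounds, and for each $\eta>0$ they are uniform for $d_1\ge\eta$ and $0<d_2<\infty$.
\end{theorem}

\begin{remark}
The upper bound for $u$ has the order of the height of known spikes. This height is of order $d_1^{-nq/(2\delta)}$ for the spikes with large $d_2$ in \cite{Ta2,NT2}. It is of order $(d_1|\log d_1|)^{-1}$ for the planar spikes of \cite{WW}, where $d_2$ is fixed and $q=\delta=1$.
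\end{remark}

The second main result shows that the restriction on $p$ cannot be dropped. In particular, Takagi's theorem is false in every dimension $n\ge3$.

\begin{theorem}\label{counter}
Let $n\ge3$ and let $\Omega$ be the unit ball.
\begin{enumerate}
\item[(i)] If $p\ge p_S$ and $\sigma=0$, then the first inequality in \eqref{rates} does not hold with any constant independent of $d_1,d_2$.
\item[(ii)] If $p>\max\{p_S,r+1\}$, there is $\sigma_0>0$ such that for each $\sigma\in[0,\sigma_0]$ there are solutions $(u_j,v_j)$ with $\max u_j\to\infty$ and $C^{-1}\le v_j\le C$.
\item[(iii)] If $\sigma=0$ and $p_S+2q<p<r+1$, there are solutions $(u_j,v_j)$ with $\max v_j\to0$. If moreover $q<s+1$, then also $\max u_j\to0$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} the corresponding diffusion rates $(d_{1,j},d_{2,j})$ have a fixed ratio and converge to a point of $(0,\infty)^2$.
\end{theorem}

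Combining the two theorems with the bounds for $\sigma>0$, $p<r+1$ in \cite[Theorem 1.3(iii)]{JN}, we obtain the critical exponent.

\begin{corollary}\label{critical}
Let $n\ge3$ and $p_c=\max\{\frac{n+2}{n-2},\,r+1\}$. If $p<p_c$, then \eqref{GM} has a priori bounds for every $\Omega$ and every $\sigma>0$. If $p>p_c$, they fail in the unit ball for all sufficiently small $\sigma\ge0$.
\end{corollary}

By Theorem \ref{counter}(iii), which applies for example to $n=3$ and $(p,q,r,s)=(7,\frac12,13,0)$, the first half of the corollary is false for $\sigma=0$. The next result shows that this collapse never occurs for the exponents $(2,1,2,0)$ and $(2,4,2,4)$ used by Gierer and Meinhardt.

\begin{theorem}\label{zero}
Let $\sigma=0$ and $n\ge3$. Then \eqref{GM} has a priori bounds in each of the following cases:
\begin{enumerate}
\item[(i)] $p<r+1$ and $r-s<\frac{n}{n-2}$;
\item[(ii)] $(p,q,r,s)=(2,1,2,0)$.
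\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether a priori bounds hold at $p=p_c$, or for $p>p_c$ and large $\sigma$. For $\sigma=0$, Theorems \ref{counter}(iii) and \ref{zero} show that both behaviors occur in the range $p_S\le p<r+1$, but they do not exhaust this range.
\end{remark}

Theorem \ref{main} is proved by the blow-up method of B. Gidas and J. Spruck \cite{GS2}. We apply it to the two quotients in \eqref{rates} rather than to $u$ and $v$, so that large values of $u$ and small values of $v$ are treated together. The limit system
\begin{equation}\label{limit}
-\Delta U=U^pV^{-q},\qquad -\Delta V=U^rV^{-s}\qquad\text{in }\R^n
\end{equation}
is not cooperative and in general not variational. However, $V^{-q}$ is subharmonic. M. Ghergu \cite{Gh} used this fact and \cite[Theorem 4.1]{GS1} to exclude decaying solutions of \eqref{limit} for $\frac{n}{n-2}<p<p_S$, under the assumption $|\nabla V|\le CV/|x|$ at infinity. Neither the decay nor this gradient bound is available for a blow-up limit. We therefore prove the following form of the Gidas--Spruck theorem, which has no condition at infinity.

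\begin{theorem}\label{liouville}
Let $1<p<p_S$, and let $h\in C^2(\R^n)$ satisfy $h\ge0$, $h\not\equiv0$ and $\Delta h\ge0$. Then $-\Delta u=h(x)u^p$ has no positive solution $u\in C^2(\R^n)$. In particular, \eqref{limit} has no positive solution.
\end{theorem}

As an application, the theorems of \cite{JN} on nonexistence of patterns for large $d_1$, and on existence by degree theory, extend to all $p<p_S$. The passage to the shadow system is justified in the same range. See Theorem \ref{applications}.

Section \ref{prelim} collects preliminary facts. Theorems \ref{liouville}, \ref{main} and \ref{zero} are proved in Sections \ref{integral}, \ref{blowup} and \ref{energy}, respectively. The solutions in Theorem \ref{counter} are constructed in Section \ref{shooting}, and Section \ref{existence} contains the applications.

\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants which may change from line to line, and $B_R$ is the ball of radius $R$ centered at the origin. For a solution of \eqref{GM} we write
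\[
\cA=\frac{u^{p-1}}{v^q},\qquad \cB=\frac{u^r}{v^{s+1}}.
\]
Then
\begin{equation}\label{linear}
-d_1\Delta u=\Big(\cA+\frac\sigma u-1\Big)u,\qquad -d_2\Delta v=(\cB-1)v,
\end{equation}
and
\begin{equation}\label{invert}
u^\delta=\cB^q\cA^{-(s+1)},\qquad v^\delta=\cB^{p-1}\cA^{-r}.
\end{equation}
The first lemma is elementary; compare \cite[Section 2]{JN}.

\begin{lemma}\label{basic}
Let $(u,v)$ be a solution of \eqref{GM}.
\begin{enumerate}
\item[(i)] We have $\cA+\sigma/u\le1$ at a minimum point of $u$, and $\cA+\sigma/u\ge1$ at a maximum point. In particular $u>\sigma$. Moreover $\min u\le v^{\frac{s+1}{r}}\le\max u$.
\item[(ii)] We have $\int_\Omega(\cA u+\sigma)=\int_\Omega u$ and $\int_\Omega\cB v=\int_\Omega v$. In particular $\cB=1$ at some point.
\item[(iii)] We have $\int_\Omega\cA\le|\Omega|$, and for every Lipschitz function $\varphi$,
\[
\int_\Omega\cB\varphi^2\le\int_\Omega\big(d_2|\nabla\varphi|^2+\varphi^2\big).
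\]
\end{enumerate}
\end{lemma}

\begin{proof}
Because of the boundary condition, the Laplacian of $u$ or $v$ is nonpositive at a maximum point in $\overline\Omega$ and nonnegative at a minimum point. This gives (i). Integration of \eqref{linear} gives (ii). For (iii), multiply the equations by $1/u$ and $\varphi^2/v$, and use
\begin{equation}\label{picone}
\nabla w\cdot\nabla(\varphi^2/w)\le|\nabla\varphi|^2\qquad(w>0).\qedhere
\end{equation}
\end{proof}

We shall also use two known linear estimates; see \cite{dP} and \cite[Lemmas 2.6--2.8]{JN}.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] If $w\in C^2(\overline\Omega)$ is nonnegative, $\partial_\nu w=0$, and $-\Delta w+\alpha w\ge0$ with $\alpha>0$, then $\min w\ge c(\alpha,\Omega)\int_\Omega w$.
\item[(ii)] If $n\ge3$, $0<\gamma<\frac n{n-2}$ and $d_2\ge\eta>0$, then solutions of \eqref{GM} satisfy $\int_\Omega v^\gamma\le C(\gamma,\eta,\Omega)(\int_\Omega v)^\gamma$.
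\end{enumerate}
\end{lemma}

Next we fix a convention for rescaling. Near a boundary point we use coordinates in which the last variable is the distance to $\partial\Omega$, and we extend the metric and all functions evenly in this variable. The extended metric $g$ is Lipschitz. If $w\in C^2(\overline\Omega)$ and $\partial_\nu w=0$, the extension of $w$ is $C^{1,1}$, and $\Delta_gw$ is the even extension of $\Delta w$. Near interior points we use Euclidean coordinates.

Given $x_j\to x_\infty$ in $\overline\Omega$ and $L_j\to\infty$, we take such coordinates with $g(x_\infty)$ equal to the identity. The \emph{blow-up at $(x_j,L_j)$} of a function $w_j$ is $y\mapsto w_j(x_j+y/L_j)$. Its domain exhausts $\R^n$ as $j\to\infty$.

\begin{lemma}\label{harnack}
\begin{enumerate}
\item[(i)] Let $w\in C^2(\overline\Omega)$ be positive, with $\partial_\nu w=0$ and $|\Delta w|\le L^2w$ for some $L\ge1$. Then $|\nabla\log w|\le CL$ and $w(x)\le e^{CL|x-x'|}w(x')$ for $x,x'\in\overline\Omega$, where $C=C(\Omega)$.
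\item[(ii)] Let $w_j\in C^2(\overline\Omega)$ be positive, with $\partial_\nu w_j=0$ and $|\Delta w_j|\le CL_j^2w_j$. Along a subsequence, the blow-ups of $w_j/w_j(x_j)$ converge in $C^1_{loc}(\R^n)$ to a positive function $W$ with $W(0)=1$ and $\nabla\log W$ bounded. It solves $\Delta W=bW$ weakly, where $b$ is the weak-$*$ limit of the blow-ups of $L_j^{-2}\Delta w_j/w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\overline\Omega$ by finitely many of the charts above, and dilate by the factor $L$ about a given point. On a ball of fixed radius we obtain a linear, uniformly elliptic equation with uniformly Lipschitz coefficients and a bounded potential. The Harnack inequality and the interior $W^{2,t}$ estimates \cite[Theorems 8.20 and 9.11]{GT} give $|\nabla w|\le CLw$. The second inequality in (i) follows since the intrinsic distance of $\Omega$ is comparable to the Euclidean one.

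In (ii), part (i) shows that the blow-ups are locally bounded above and away from zero. They are therefore locally bounded in $W^{2,t}$ for every $t<\infty$. The dilated metrics converge to the Euclidean metric, and we can pass to the limit.
\end{proof}

\section{Integral estimates and the Liouville theorem}\label{integral}

In this section we prove Theorem \ref{liouville}. For $n\le2$ positive superharmonic functions on $\R^n$ are constant, so we assume $n\ge3$. Let $u$ be a positive solution of $-\Delta u=hu^p$. By elliptic regularity $u\in C^3$. Put
\[
f=\log u,\qquad G=|\nabla f|^2,\qquad H=hu^{p-1},\qquad\text{so that}\quad\Delta f=-(G+H).
\]
We fix a number $k$ with
\begin{equation}\label{k}
0<k<\min\Big\{p,\frac2{n-2}\Big\},\qquad p<\frac{(n+2)(2+k)}{2(n-1)},
\end{equation}
and set $a=2-k>0$. Any $k$ slightly below the minimum in \eqref{k} will do. Indeed, the last fraction equals $p_S$ at $k=\frac2{n-2}$; and if $p<\frac2{n-2}$, then $n=3$, $p<2$, and the last inequality holds for all $k>0$.

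The first step below is the Bochner-type computation of \cite{GS1}; see also \cite{BV}. The point of the lemma is that the right-hand side involves only an average of $u$, with a constant independent of $h$.

\begin{lemma}\label{key}
Let $m_R$ be the mean value of $u$ on $B_{2R}$. Then for every $R>0$,
\[
\int_{B_R}u^aH^2\le C(n,p,k)\,R^{n-4}m_R^a.
\]
\end{lemma}

\begin{proof}
The function $u(Rx)$ solves the same type of equation with coefficient $R^2h(Rx)$, so we may take $R=1$.

\emph{Step 1.} Consider the vector field
\[
X=u^a\Big(\frac12\nabla G-\Delta f\,\nabla f-\Big(1+\frac k2\Big)G\nabla f\Big).
\]
Since $\frac12\Delta G=|D^2f|^2+\nabla f\cdot\nabla\Delta f$ and $a=2-k$, we have
\[
u^{-a}\operatorname{div}X=|D^2f|^2-2kD^2f(\nabla f,\nabla f)-(\Delta f)^2-\Big(3-\frac k2\Big)G\Delta f-\Big(2-\frac{k^2}2\Big)G^2.
\]
The first two terms add up to
\[
|D^2f-k\nabla f\otimes\nabla f|^2-k^2G^2\ge\frac1n(\Delta f-kG)^2-k^2G^2.
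\]
Substituting $\Delta f=-(G+H)$, we obtain
\begin{equation}\label{bochner}
\operatorname{div}X\ge u^a\Big(\alpha G^2+\beta GH-\frac{n-1}nH^2\Big),
\end{equation}
where
\[
\alpha=\frac{(1+k)(2-(n-2)k)}{2n},\qquad\beta=\frac{2(1+k)}n+1-\frac k2.
\]
The conditions \eqref{k} give
\begin{equation}\label{signs}
\alpha>0,\qquad p-k>0,\qquad\frac\beta{p-k}>\frac{n-1}n.
\end{equation}

\emph{Step 2.} Let $0\le\varphi\in C_c^\infty(B_2)$ and
\[
E=\int u^a(G+H)\big(G^{1/2}|\nabla\varphi|+|\Delta\varphi|\big).
\]
Since $-\int u^a\nabla G\cdot\nabla\varphi=\int u^aG(\Delta\varphi+a\nabla f\cdot\nabla\varphi)$, we have
\begin{equation}\label{error}
\int\varphi\operatorname{div}X=-\int X\cdot\nabla\varphi\le CE.
\end{equation}
Put $b=p+1-k$, so that $hu^b=u^aH$. As $h$ is subharmonic,
\[
0\le\int h\,\Delta(\varphi u^b)=\int u^aH\Big(b\big((p-k)G-H\big)\varphi+2b\nabla f\cdot\nabla\varphi+\Delta\varphi\Big).
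\]
Hence $(p-k)\int\varphi u^aGH\ge\int\varphi u^aH^2-CE$. Together with \eqref{bochner}, \eqref{signs} and \eqref{error}, this yields
\[
\int\varphi u^a(G+H)^2\le CE.
\]
Take $\varphi=\zeta^N$, where $N=8n$, $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Then
\[
E\le C\int u^a\big(\zeta^{N-1}(G+H)^{3/2}+\zeta^{N-2}(G+H)\big),
\]
and Young's inequality gives
\begin{equation}\label{caccioppoli}
\int\zeta^Nu^a(G+H)^2\le CJ,\qquad J:=\int\zeta^{N-4}u^a.
\end{equation}

\emph{Step 3.} Let $\psi=\zeta^Nu^a$. By the Sobolev inequality, $G^{1/2}\le1+G^2$ and \eqref{caccioppoli},
\[
\|\psi\|_{\frac n{n-1}}\le C\int|\nabla\psi|\le C\int\big(\zeta^Nu^aG^{1/2}+\zeta^{N-1}u^a\big)\le CJ.
\]
Put $t=\frac4N=\frac1{2n}$. Since $(1-t)\frac{n-1}n+at\le1$, H\"older's inequality gives
\[
J=\int_{B_2}\psi^{1-t}u^{at}\le C\|\psi\|_{\frac n{n-1}}^{1-t}\Big(\int_{B_2}u\Big)^{at}\le CJ^{1-t}m_1^{at}.
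\]
Thus $J\le Cm_1^a$, and the lemma follows from \eqref{caccioppoli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
After a translation, $h(0)>0$. By \eqref{picone} with a cutoff function $\varphi$, every positive superharmonic $w\in C^2(\R^n)$ satisfies
\begin{equation}\label{potential}
\int_{B_R}\frac{-\Delta w}{w}\le CR^{n-2}.
\end{equation}
For $x\in B_R$, the mean value inequality on the ball of radius $3R$ about $x$ gives $u(x)\ge(2/3)^nm_R$. Also $\int_{B_R}h\ge h(0)|B_R|$. Therefore \eqref{potential} with $w=u$ implies $m_R^{p-1}\le CR^{-2}$, and Lemma \ref{key} gives
\[
\int_{B_R}u^aH^2\le CR^{\,n-4-\frac{2a}{p-1}}.
\]
Since $a>\frac{2(n-3)}{n-2}$ and $\frac2{p-1}>\frac{n-2}2$, we have $\frac{2a}{p-1}>n-3$. Letting $R\to\infty$ we get $H\equiv0$, which contradicts $h(0)>0$.

The statement on \eqref{limit} follows because a negative power of a positive superharmonic function is subharmonic.
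\end{proof}

\section{Blow-up method}\label{blowup}

In this section $p<p_S$, and all constants depend only on $\Omega,p,q,r,s$. In arguments by contradiction $d_1,d_2,\sigma$ may vary along the sequence of solutions, and we pass to subsequences without comment.

\begin{proposition}\label{first}
Every solution of \eqref{GM} satisfies
\[
\frac{\cA}{d_1}+\frac{\cB}{d_2}\le C\Big(1+\frac1{d_1}+\frac1{d_2}\Big).
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of solutions for which the maximum $L_j^2$ of the left-hand side, attained at $x_j$, satisfies $L_j\to\infty$, $d_1L_j^2\to\infty$ and $d_2L_j^2\to\infty$. We may assume
\[
\frac{\cA(x_j)}{d_1L_j^2}\to\alpha,\qquad\frac{\cB(x_j)}{d_2L_j^2}\to1-\alpha,\qquad0\le\alpha\le1.
\]
By \eqref{linear} and $0\le\sigma/u<1$, Lemma \ref{harnack}(ii) applies to both components. The blow-ups of $u/u(x_j)$ and $v/v(x_j)$ at $(x_j,L_j)$ converge to positive functions with $U(0)=V(0)=1$ and
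\[
-\Delta U=\alpha U^pV^{-q},\qquad-\Delta V=(1-\alpha)U^rV^{-s}\qquad\text{in }\R^n.
\]
They are smooth by elliptic regularity. If $\alpha>0$, this contradicts Theorem \ref{liouville} with $h=\alpha V^{-q}$.

If $\alpha=0$, then $U$ is positive and harmonic, so $U\equiv1$. Inequality \eqref{potential}, which is valid for all $n\ge1$, gives $\int_{B_R}V^{-s-1}\le CR^{n-2}$. But $V^{-s-1}$ is subharmonic, so this integral is at least $|B_R|$. This is impossible for large $R$.
\end{proof}

Proposition \ref{first} does not give a uniform bound for $\cA$ when $d_2$ is much smaller than $d_1$. For small $d_2$ we use a second blow-up, this time at a minimum point of $\cB$.

\begin{proposition}\label{second}
There is $\kappa\in(0,1)$ such that $\cB\ge\kappa$ whenever $d_2\le\kappa\min\{1,d_1\}$.
\end{proposition}

\begin{proof}
Otherwise there are solutions with $d_2\to0$, $d_2/d_1\to0$ and $\cB(x_j)=\min\cB\to0$. Put $L_j=d_2^{-1/2}$. By Proposition \ref{first} we have $|\Delta u|\le CL_j^2u$ and $|\Delta v|\le CL_j^2v$. Let $U,V$ be the limits of the blow-ups of $u/u(x_j)$ and $v/v(x_j)$.

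The blow-ups of $\cB/\cB(x_j)\ge1$ converge to $U^rV^{-s-1}$, so those of $\cB$ tend to zero locally uniformly. Moreover $d_2\Delta u/u\le d_2/d_1\to0$. Hence
\[
\Delta U\le0,\qquad\Delta V=V,\qquad V^{s+1}\le U^r\qquad\text{in }\R^n.
\]
Since $\nabla\log U$ is bounded and $U$ is superharmonic with $U(0)=1$,
\[
U(x)\le C\int_{|y-x|<1}U\le C\int_{B_{1+|x|}}U\le C(1+|x|)^n.
\]
So $V$ grows at most polynomially. On the other hand, $\Delta V=V$ and $V(0)=1$ imply that $V$ has the same spherical means about the origin as $e^{x_1}$. These grow exponentially, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{rates} in three cases.

\emph{Case 1: $d_2\le\kappa\min\{1,d_1\}$.} The two propositions give $\kappa\le\cB\le C$. At a minimum point of $u$ we have $\cA\le1$, so $(\min u)^\delta\ge\kappa^q$ by \eqref{invert}. Consequently $\cA^{s+1}=\cB^qu^{-\delta}\le C$ everywhere.

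\emph{Case 2: $d_1\ge1$ and $d_2>\kappa$.} By Proposition \ref{first}, $|\Delta u|\le Cu$ and $|\Delta v|\le Cv$. Lemma \ref{harnack}(i) then gives $\max\cA\le C\min\cA$ and $\max\cB\le C\min\cB$. Both minima are at most $1$ by Lemma \ref{basic}.

\emph{Case 3: $d_1<1$ and $t:=d_2/d_1>\kappa$.} Proposition \ref{first} gives $\cA\le C$ and $\cB\le Ct$. Lemma \ref{harnack}(i) applies to $u$ and $v$ with $L=Cd_1^{-1/2}$. Let $x_0$ be a maximum point of $\cB$. Then $\cB\ge c\max\cB$ on $\Omega\cap\{|x-x_0|<\sqrt{d_1}\}$, a set of measure at least $cd_1^{n/2}$. If $\varphi\ge e^{-1}$ on this set, Lemma \ref{basic}(iii) yields
\[
\max\cB\le Cd_1^{-n/2}\int_\Omega\big(d_2|\nabla\varphi|^2+\varphi^2\big).
\]
The choice $\varphi=1$ gives $\cB\le Cd_1^{-n/2}$. This proves $\cB\le C\Lambda$ if $n\ge3$ or $t\le4$. Let $t>4$. For $n=1$ we take $\varphi=\exp(-|x-x_0|/\sqrt{d_2})$, and the integral is at most $C\sqrt{d_2}$. For $n=2$ we take
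\[
\varphi=\min\Big\{1,\ \frac{\log^+(\sqrt{d_2}/|x-x_0|)}{\log\sqrt t}\Big\},
\]
and the integral is at most $Cd_2/\log t$. In both cases $\cB\le C\omega_n(t)$. This completes the proof of \eqref{rates}.

At a maximum point of $u$, either $u\le2\sigma$ or $\cA\ge\frac12$. In the second case $u^\delta\le C\Lambda^q$ by \eqref{invert}. This gives the upper bound for $u$. At a point where $\cB=1$ we have $u^\delta=\cA^{-s-1}\ge c$. Since $|\Delta u|\le Cd_1^{-1}u$ by \eqref{rates}, Lemma \ref{harnack}(i) with $L=C(1+d_1^{-1/2})$ gives the lower bound for $u$. The bounds for $v$ follow from Lemma \ref{basic}(i).
\end{proof}

\section{Energy method}\label{energy}

Here we prove Theorem \ref{zero}. Thus $\sigma=0$, $n\ge3$ and $p<r+1$. The pair $(d_1,d_2)$ lies in a compact set $D\subset(0,\infty)^2$, on which constants may depend. The following reduction is due to Jiang and Ni \cite[Proposition 7.8]{JN}; we include the short argument.

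\begin{lemma}\label{upper}
If $v\ge c$, then $u,v\le C$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$ with $\lambda r<s+1$ and $\lambda d_1/d_2\le\frac12$ on $D$. At a maximum point of $\log u-\lambda\log v$ we have $\nabla\log u=\lambda\nabla\log v$, and therefore
\[
0\ge\frac{1-\cA}{d_1}-\lambda\frac{1-\cB}{d_2}+\lambda(1-\lambda)|\nabla\log v|^2.
\]
At this point $\frac12+c\cB\le\cA=\cB^{\frac{p-1}r}v^{-\delta/r}\le C\cB^{\frac{p-1}r}$. So $\cB\le C$ and $\cA\ge\frac12$ there, and $u\le C$ there by \eqref{invert}. It follows that $u\le Cv^\lambda\le C(\max u)^{\frac{\lambda r}{s+1}}$ in $\Omega$. This bounds $u$, and hence $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Put $M=\int_\Omega u$ and $m=\int_\Omega v$. By Lemma \ref{L1}(i), $u\ge cM$ and $v\ge cm$. In view of Lemma \ref{upper}, it is enough to prove $m,M\ge c$. From $\int_\Omega\cA\le|\Omega|$, $u\ge cM$ and Jensen's inequality we get
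\begin{equation}\label{Mm}
M^{p-1}\le Cm^q.
\end{equation}

(i) For $t>0$ let $E=\{u>tv\}$. Testing $\Delta(u-tv)$ with nondecreasing functions of $u-tv$ which approximate the characteristic function of $E$, we find $\int_E\Delta(u-tv)\le0$. Thus
\[
\frac t{d_2}\int_E(\cB-1)v\le\frac1{d_1}\int_E(\cA-1)u\le\frac M{d_1}.
\]
Since $\int_Ev\le M/t$, this gives $\int_E\cB v\le(1+d_2/d_1)M/t$. Choose $t=2(1+d_2/d_1)M/m$. By Lemmas \ref{basic}(ii) and \ref{L1},
\[
\frac m2\le\int_{\Omega\setminus E}\frac{u^r}{v^s}\le t^r\int_\Omega v^{r-s}\le Ct^rm^{r-s}\le CM^rm^{-s};
\]
when $r\le s$ we have used $v\ge cm$. So $m^{s+1}\le CM^r$. With \eqref{Mm} this gives $m^\delta\ge c$, and then $M\ge c$.

(ii) In this case $\cA u=\cB=u^2/v$. By Lemma \ref{basic} and \eqref{Mm},
\[
M=\int_\Omega\frac{u^2}v\le|\Omega|,\qquad m=\int_\Omega u^2,\qquad M\le Cm.
\]
The function $z=d_1u-d_2\log v$ satisfies $-\Delta z=1-u-d_2|\nabla\log v|^2\le1$. Lemma \ref{L1}(i), applied to $w=1+\max z-z$, shows that $\max z$ exceeds the mean value of $z$ by at most $C$. Hence
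\[
u\le C(1+\log V),\qquad V:=v/\min v\ge1.
\]
Fix $\eta>0$ with $1+2\eta<\frac n{n-2}$. Then $u^2+u^3\le CV^\eta$, and $\int_\Omega V^{1+2\eta}\le C$ by Lemma \ref{L1}. For every $t>0$,
\[
m\le t\int_{\{v\le t\}}\frac{u^2}v+C\int_{\{v>t\}}V^\eta\le Ctm+C\Big(\frac mt\Big)^{1+\eta}.
\]
Fixing $t$ small, we obtain $m\ge c$. Finally $m^2\le M\int_\Omega u^3\le CM$.
\end{proof}

\section{Shooting method}\label{shooting}

In this section $n\ge3$, and we prove Theorem \ref{counter}. For the single equation $d\Delta w-w+w^p=0$ with $p>p_S$, unbounded branches of radial Neumann solutions were found by Y. Miyamoto \cite{Mi}. We need estimates which remain valid in the presence of the unknown coefficient $v^{-q}$. In part (iii) this coefficient is not assumed to be close to a constant.

For functions of $\rho=|x|$ we write $\Delta w=w''+\frac{n-1}\rho w'$. We first consider positive solutions of
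\begin{equation}\label{scalar}
\Delta w=w-K(\rho)w^p,
\end{equation}
where $K$ is positive and $C^1$. Put
\[
z=-\frac{\rho w'}w,\qquad F=Kw^{p-1},\qquad k=\frac{\rho K'}K.
\]
Then
\begin{equation}\label{zF}
\rho z'=z^2-(n-2)z+\rho^2(F-1),\qquad\rho F'=\big(k-(p-1)z\big)F.
\end{equation}
For a constant $\gamma$, the Pohozaev function
\[
P=\rho^n\Big(w'^2+\frac{2Kw^{p+1}}{p+1}-w^2\Big)+\gamma\rho^{n-1}ww'
\]
satisfies
\[
P'=-\rho^{n-1}\Big[(n-2-\gamma)w'^2+\Big(\gamma-\frac{2(n+k)}{p+1}\Big)Kw^{p+1}+(n-\gamma)w^2\Big].
\]
Thus $P$ is strictly decreasing as long as $\frac{2(n+k)}{p+1}\le\gamma\le n-2$. The inequality $P\le0$ is equivalent to
\begin{equation}\label{poho}
z^2-\gamma z+\frac{2\rho^2F}{p+1}\le\rho^2.
\end{equation}

\begin{lemma}\label{monotone}
Let $K\equiv1$ and $\frac{2n}{p+1}\le\gamma\le n-2$. If $w$ is a positive nonincreasing solution of \eqref{scalar} on $(0,\infty)$ with $P\le0$, then $w\equiv1$.
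\end{lemma}

\begin{proof}
The limit of $w$ at infinity must be a zero of $w-w^p$. If it is $0$, then $w''\ge w/2$ for large $\rho$. So $w$ and $w'$ decay exponentially and $P\to0$. This is impossible, since $P\le0$ and $P$ is strictly decreasing.

If the limit is $1$, then $w-1\ge0$ and $-\Delta(w-1)\ge(p-1)(w-1)$. By Sturm comparison $w-1$ vanishes somewhere. There $w'=0$ as well, so $w\equiv1$.
\end{proof}

\begin{lemma}\label{ode}
Let $\ell>0$ satisfy $2(n+\ell)<(n-2)(p+1)$. There are positive constants $\varepsilon\le\min\{\ell,\frac14\}$, $\rho_0$ and $C_0$, depending only on $n,p,\ell$, with the following property. Let $w\in C^2[0,T]$ be a positive nonincreasing solution of \eqref{scalar} with $w'(0)=0$, $F(0)\ge1/\varepsilon$, and
\begin{equation}\label{H}
0\le k\le\ell\ \text{ on }[0,T],\qquad k(\rho)\le\varepsilon\ \text{ for }\varepsilon<\rho\le T.
\end{equation}
Then
\begin{enumerate}
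\item[(i)] $T<1/\varepsilon$;
\item[(ii)] $z\le C_0$ and $C_0^{-1}\le F\le C_0\rho^{-2}$ on $(0,T]$;
\item[(iii)] $w'<0$ on $(0,T)$, and $w'(T)=0$ is possible only if $T>\rho_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma=\frac{2(n+\ell)}{p+1}$ and $\mu=\frac12(n-2-\gamma)>0$. Since $P(0)=0$, inequality \eqref{poho} holds. Hence
\begin{equation}\label{zbound}
0\le z\le\gamma+\rho,\qquad\rho^2F\le C(1+\rho^2).
\end{equation}
For $\rho\le\mu$ we have $z\le n-2-\mu$, and so $\rho z'\le-\mu z+\rho^2F$. By \eqref{zF} and $k\ge0$, the function $Y=F^{-1}e^{(p-1)z/\mu}$ satisfies
\[
Y'\le\frac{p-1}\mu\rho FY=\frac{p-1}\mu\rho\, e^{(p-1)z/\mu}\le C\rho.
\]
Therefore
\begin{equation}\label{Flower}
\frac1F\le Y\le\varepsilon+C_1\rho^2\qquad\text{for }\rho\le\min\{\mu,T\},
\end{equation}
with $C_1$ independent of $\varepsilon$. Choose $\rho_0\le\mu$ with $C_1\rho_0^2\le\frac14$. Then $F\ge2$, and hence $w'<0$, for $0<\rho\le\min\{\rho_0,T\}$. For $\rho\ge\rho_0$, the inequality $\rho F'\ge-(p-1)(\gamma+\rho)F$ bounds $F$ from below on bounded intervals. So (ii) follows from (i).

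A zero of $w'$ in $(0,T)$ is a maximum point of $w'$, and so it is a zero of $w''$. It thus remains to show that, for small $\varepsilon$, (i) holds and $w',w''$ have no common zero in $[\rho_0,T]$.

Suppose not. Then there are $\varepsilon_j\to0$ and solutions on $[0,T_j]$ such that either $T_j\to T_\infty=\infty$, or, after shortening the intervals, $T_j\to T_\infty\in[\rho_0,\infty)$ with $z_j(T_j)=0$ and $F_j(T_j)=1$. By \eqref{zF} and the bounds above, $z_j$ and $\log F_j$ are uniformly bounded and uniformly Lipschitz on $(0,T_j]\cap I$ for each compact $I\subset(0,\infty)$. A subsequence converges to a solution $(z,F)$ of \eqref{zF} on $(0,T_\infty)$ with $k=0$, which satisfies \eqref{poho}.

Then $W=F^{1/(p-1)}$ is a positive nonincreasing solution of \eqref{scalar} with $K\equiv1$ and $P\le0$. By \eqref{Flower} it is unbounded near $0$. If $T_\infty=\infty$, this contradicts Lemma \ref{monotone}. If $T_\infty<\infty$, then $W(T_\infty)=1$ and $W'(T_\infty)=0$, so $W\equiv1$, again a contradiction.
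\end{proof}

We return to the system. For $\theta>0$, $a>1$ and $\xi>0$, consider the radial initial value problem
\begin{equation}\label{ivp}
\left\{
\begin{array}{ll}
\Delta u=u-u^pv^{-q}-\sigma,& u(0)=(a\xi^q)^{\frac1{p-1}},\quad u'(0)=0,\\[2pt]
\Delta v=\theta(v-u^rv^{-s}),& v(0)=\xi,\quad v'(0)=0.
\end{array}
\right.
\end{equation}
If $u,v>0$ on $[0,T]$ and $u'(T)=v'(T)=0$, then $(u(T|x|),v(T|x|))$ solves \eqref{GM} in the unit ball with
\begin{equation}\label{d}
d_1=T^{-2},\qquad d_2=d_1/\theta.
\end{equation}
In the rest of this section $\alpha=\frac r{p-1}$ and $\beta=\frac\delta{p-1}$. We have $\cB=\cA^\alpha v^\beta$, $\cA(0)=a$ and $\cB(0)=a^\alpha\xi^\beta$. The first equation in \eqref{ivp} is \eqref{scalar} with $w=u$ and $K=v^{-q}+\sigma u^{-p}$. With $y=-\rho v'/v$,
\begin{equation}\label{kformula}
F=\cA+\frac\sigma u,\qquad k=\frac{qy\,\cA+pz\,\sigma/u}{\cA+\sigma/u}.
\end{equation}

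Fix $\ell$ and the constants of Lemma \ref{ode}, and let $a\ge1/\varepsilon$. Let $S$ be the set of those $\xi$ for which $\cB(0)>1$ and there is $T(\xi)\in(0,1/\varepsilon)$ such that $u,v>0$ on $[0,T(\xi)]$ and
\[
u'<0\ \text{ on }(0,T(\xi)],\qquad v'<0\ \text{ on }(0,T(\xi)),\qquad v'(T(\xi))=0.
\]

\begin{lemma}\label{shoot}
Let $\xi_-<\xi_+$, $\xi_-\in S$ and $\xi_+\notin S$. Assume that for $\xi\in S\cap[\xi_-,\xi_+]$ condition \eqref{H} holds with $T=T(\xi)$, and that $y$ is bounded on $[0,T(\xi)]$ uniformly in $\xi$. Then there are $\xi\in[\xi_-,\xi_+]$ and $T\in[\rho_0,1/\varepsilon]$ such that $u,v>0$ on $[0,T]$, $u',v'<0$ on $(0,T)$, and $u'(T)=v'(T)=0$.
\end{lemma}

\begin{proof}
If $v'=v''=0$ at a point $\rho>0$ where $u'<0$, then $v'''=-\theta ru^{r-1}v^{-s}u'>0$ there. So $v'>0$ on both sides of that point. In particular $v''(T(\xi))>0$ for $\xi\in S$. Since also $u''(0)<0$ and $v''(0)<0$, continuous dependence shows that $S$ is open.

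Hence there are $\xi_j\in S\cap[\xi_-,\xi_+]$ converging to some $\xi\notin S$. We may assume $T(\xi_j)\to T$. We have $T>0$, because $v''(0)<0$ for the parameter $\xi$. The solutions converge near $\rho=0$, and $y,z$ are uniformly bounded by the hypothesis and Lemma \ref{ode}(ii). So both components stay in a fixed compact subset of $(0,\infty)$ on $[0,T(\xi_j)]$.

Thus the solution with parameter $\xi$ is positive and nonincreasing on $[0,T]$, satisfies \eqref{H}, and has $v'(T)=0$. By Lemma \ref{ode}, $T<1/\varepsilon$ and $u'<0$ on $(0,T)$. By the first paragraph, $v'<0$ on $(0,T)$. Since $\xi\notin S$, we must have $u'(T)=0$, and then $T>\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Fix any $a>1$, and let $w$ be the radial solution of $\Delta w=w-w^p$ with $w(0)=a^{1/(p-1)}$. With $\gamma=n-2$, the function $P$ decreases strictly from $P(0)=0$ while $w>0$. At a first zero of $w$ we would have $P\ge0$, so $w$ stays positive. By Lemma \ref{monotone}, $w'$ has a first positive zero $T_0$. Since $w\not\equiv1$, we have $w''(T_0)\ne0$.

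Let $(W,V)$ be the radial solution of
\[
\Delta W=W-W^pV^{-q},\qquad\Delta V=\theta(V-\lambda W^rV^{-s}),\qquad W(0)=w(0),\quad V(0)=1.
\]
For $\theta=0$ it equals $(w,1)$, whatever $\lambda$ is. Consider the equations
\[
W'(T)=0,\qquad\int_0^T(V-\lambda W^rV^{-s})\rho^{n-1}d\rho=0.
\]
At $\theta=0$ they have a solution $(T_0,\lambda_0)$ with $\lambda_0>0$, at which the Jacobian with respect to $(T,\lambda)$ is triangular and invertible. By the implicit function theorem they have a nearby solution for small $\theta>0$, and then $V'(T)=0$. With $\xi^\beta=\lambda$, the pair $(\xi^{q/(p-1)}W,\xi V)$ solves \eqref{ivp} with $\sigma=0$. It gives a solution of \eqref{GM} with $\cA(0)=a$, and $a$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Since $p>p_S$, we can fix $\ell>0$ as in Lemma \ref{ode}. Since $p>r+1$, we have $\alpha<1$. Choose $M>1$ so large that
\begin{equation}\label{M}
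(2C_0)^{-\alpha}\Big(\frac M2\Big)^\beta>1,\qquad\int_0^{\rho_0}\Big(\frac12-M^{-\beta}C_0^\alpha\rho^{-2\alpha}\Big)\rho^{n-1}d\rho>0.
\end{equation}
Let $\xi\in[1/M,M]$ and $\theta,\sigma\le1$. Take $a\ge1/\varepsilon$ so large that $\cB(0)>1$ and $u(0)a>1$ for all these $\xi$. Let $(0,T)$ be the maximal interval on which the solution is positive and
\begin{equation}\label{boot}
u'<0,\qquad v'<0,\qquad k<\varepsilon,\qquad v>\xi/2,\qquad\sigma<u\cA.
\end{equation}
Then $T>0$. By \eqref{kformula}, Lemma \ref{ode} applies on $[0,T']$ for each $T'<T$. So $T\le1/\varepsilon$, and on $(0,T)$,
\begin{equation}\label{Abound}
z\le C_0,\qquad(2C_0)^{-1}\le\cA\le C_0\rho^{-2}.
\end{equation}
Below, $C$ may depend on $M$ but not on $a,\xi,\theta,\sigma$. We have
\begin{equation}\label{flux}
\rho^{n-1}v'(\rho)=\theta\int_0^\rho(1-\cA^\alpha v^\beta)v\,t^{n-1}dt,
\end{equation}
and so $-v'\le C\theta\xi\rho^{1-2\alpha}$. Since $\alpha<1$, this gives $y\le C\theta$ and $v\ge(1-C\theta)\xi$. Also $u^{p-1}=\cA v^q\ge1/C$. Hence $\sigma/(u\cA)\le C\sigma$, and $k\le C(\theta+\sigma)$ by \eqref{kformula}.

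Now fix $\theta>0$ and $\sigma_0>0$ small, independently of $a$ and $\xi$, and let $\sigma\le\sigma_0$. Then the solution is positive on $[0,T]$, and the last three inequalities in \eqref{boot} remain strict at $T$. Therefore $T$ is the first positive zero of $u'v'$, and $T<1/\varepsilon$ by Lemma \ref{ode}. In particular $T=T(\xi)$ for $\xi\in S$, and the assumptions on $k$ and $y$ in Lemma \ref{shoot} hold on $[1/M,M]$.

For $\xi=M$, \eqref{M} and \eqref{Abound} give $\cB>1$ on $[0,T]$. So $v'(T)<0$ and $M\notin S$. For $\xi=1/M$, the inequality $T\ge\rho_0$ would give $v'(\rho_0)>0$ by \eqref{M}, \eqref{Abound} and \eqref{flux}. So $T<\rho_0$. Then $u'(T)<0$ by Lemma \ref{ode}(iii), and $1/M\in S$.

For every large $a$, Lemma \ref{shoot} now gives a solution of \eqref{GM} with
\[
u(0)\ge(aM^{-q})^{\frac1{p-1}},\qquad\frac1{2M}\le v\le M,\qquad\varepsilon^2\le d_1\le\rho_0^{-2},\qquad d_2=d_1/\theta.
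\]
Let $a\to\infty$ along a sequence for which $d_1$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(iii)]
Here $\sigma=0$, so $k=qy$. The condition $p>p_S+2q$ says that $2(n+q(n-2))<(n-2)(p+1)$. We may therefore apply Lemma \ref{ode} with $\ell=qy_0$ for some $y_0>n-2$. Fix $\theta\in(0,1)$ with
\[
\theta\varepsilon^{-2}<y_0(y_0-n+2),\qquad q\theta\varepsilon^{2-2n}\le\varepsilon,
\]
and let $a\ge1/\varepsilon$.

\emph{Step 1: condition \eqref{H}.} Let $\xi\in S$ and $T=T(\xi)$. On $(0,T]$ we have $y\ge0$ and
\[
\rho y'=y^2-(n-2)y+\theta\rho^2(\cB-1)\ge y(y-n+2)-\theta\rho^2.
\]
Thus $y'>0$ wherever $y\ge y_0$. Since $y(T)=0$, it follows that $y<y_0$ on $[0,T]$. Moreover $(\rho^{n-2}y)'\ge-\theta\rho^{n-1}$. Integrating from $\rho$ to $T$, we find $y\le\theta T^n\rho^{2-n}\le\varepsilon/q$ for $\varepsilon<\rho\le T$. So \eqref{H} holds.

\emph{Step 2: choice of $\xi_-$.} Let $\xi_0$ be the value of $\xi$ for which $\cB(0)=1$. For this value $v''(0)=0>u''(0)$, so $\cB<1$ for small $\rho>0$. Hence $v'>0>u'$ on some interval $(0,\rho_1]$ with $\rho_1<1/\varepsilon$. For $\xi$ slightly larger than $\xi_0$ we still have $u'<0$ on $(0,\rho_1]$ and $v'(\rho_1)>0$, while $v''(0)<0$. Every such $\xi$ belongs to $S$.

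\emph{Step 3: choice of $\xi_+$.} For a constant $\Gamma>1$ define $\xi_+>\xi_0$ by $\theta\cB(0)=\Gamma a$. Put $L^2=\Gamma a$, $U(t)=u(t/L)/u(0)$ and $V(t)=v(t/L)/\xi_+$. Then $U(0)=V(0)=1$ and
\[
\Delta U=\frac1{\Gamma a}U-\frac1\Gamma U^pV^{-q},\qquad\Delta V=\frac\theta{\Gamma a}V-U^rV^{-s}.
\]
Let $V_0$ be the radial solution of $\Delta V_0=-V_0^{-s}$ with $V_0(0)=1$. Since $V_0'\le-t/n$, it decreases to zero at a finite value of $t$, and $-tV_0'/V_0>y_0$ at some earlier point $t_1$. As $\Gamma\to\infty$, $(U,V)\to(1,V_0)$ in $C^2[0,t_1]$, uniformly for $a\ge1$. So we can fix $\Gamma$, independent of $a$, such that $v'<0$ on $(0,t_1/L]$ and $y(t_1/L)>y_0$. By Step 1, $\xi_+\notin S$.

\emph{Step 4: conclusion.} For each $a\ge1/\varepsilon$, Lemma \ref{shoot} gives a radially decreasing solution of \eqref{GM} with $\cA(0)=a$ and $\cB(0)\le\Gamma a/\theta$. By \eqref{d}, $\varepsilon^2\le d_1\le\rho_0^{-2}$ and $d_2=d_1/\theta$. From \eqref{invert},
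\[
(\max v)^\delta\le Ca^{\,p-1-r},\qquad(\max u)^\delta\le Ca^{\,q-s-1}.
\]
Letting $a\to\infty$ along a sequence for which $d_1$ converges completes the proof.
\end{proof}

\section{Nonexistence and existence of nontrivial solutions}\label{existence}

We finally insert Theorem \ref{main} into the arguments of \cite[Sections 6 and 7]{JN}. Let $(u^*,v^*)$ be the unique constant solution of \eqref{GM}, and let $\cA^*$ be the corresponding value of $\cA$. Let $\lambda_1<\lambda_2<\cdots$ be the positive Neumann eigenvalues of $-\Delta$ in $\Omega$, with multiplicities $m_i$. The linearization at $(u^*,v^*)$ is singular exactly when $d_1$ is one of the numbers
\[
d_1^{(i)}=\frac1{\lambda_i}\Big(p\cA^*-1-\frac{qr\cA^*}{s+1+d_2\lambda_i}\Big).
\]
Let $N(d_1)$ be the sum of the $m_i$ over all $i$ with $d_1<d_1^{(i)}$.

\begin{theorem}\label{applications}
Let $p<p_S$ and $\sigma\ge0$.
\begin{enumerate}
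\item[(i)] There is $d^*>0$ such that \eqref{GM} has no nonconstant solution for $d_1\ge d^*$ and any $d_2>0$.
\item[(ii)] If $d_1\ne d_1^{(i)}$ for all $i$ and $N(d_1)$ is odd, then \eqref{GM} has a nonconstant solution.
\item[(iii)] Fix $d_1$. Every sequence of solutions with $d_2\to\infty$ has a subsequence converging in $C^2(\overline\Omega)$ to a pair $(u,\xi)$, where $u>0$ and $\xi$ is a positive constant, which solves the shadow system
\[
d_1\Delta u-u+\frac{u^p}{\xi^q}+\sigma=0\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega,\qquad\xi^{s+1}=\frac1{|\Omega|}\int_\Omega u^r.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \cite[Theorem 6.1]{JN}, if positive upper and lower bounds hold uniformly on a set of diffusion rates, then only the constant solution exists at the points of this set with $d_1$ large. Theorem \ref{main} provides such bounds on $[1,\infty)\times(0,\infty)$.

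(ii) Solutions are the fixed points, among positive pairs in $C(\overline\Omega)^2$, of
\[
\mathcal T_{d_1}(u,v)=\Big((\varpi-d_1\Delta)^{-1}\big((\varpi-1)u+u^pv^{-q}+\sigma\big),\ (1-d_2\Delta)^{-1}(u^rv^{-s})\Big),
\]
where the inverses are taken with Neumann conditions. By \cite[Lemma 7.1]{JN}, if $d_1\ne d_1^{(i)}$ for all $i$ and $\varpi$ is large, the fixed point $(u^*,v^*)$ has index $(-1)^{N(d_1)}$.

Choose $d'$ larger than $d_1$, $d^*$ and all the $d_1^{(i)}$, and take $\varpi$ large for both $d_1$ and $d'$. By Theorem \ref{main} there is $C$ such that the open set $\mathcal O=\{C^{-1}<u,v<C\}$ contains all fixed points of $\mathcal T_d$ for $d\in[d_1,d']$. These maps form a compact homotopy on $\overline{\mathcal O}$. By (i) and $N(d')=0$,
\[
\deg(I-\mathcal T_{d_1},\mathcal O,0)=\deg(I-\mathcal T_{d'},\mathcal O,0)=1.
\]
The constant solution has index $-1$ for $\mathcal T_{d_1}$, so there is another fixed point.

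(iii) By Theorem \ref{main}, $u$ and $v$ stay in a compact subset of $(0,\infty)$. Elliptic estimates then bound them in $C^{2,\alpha}(\overline\Omega)$ for $0<\alpha<1$. Any limit of $v$ is harmonic with zero normal derivative, hence constant. We pass to the limit in the first equation and in the identity $\int_\Omega v=\int_\Omega u^rv^{-s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{dP} M. del Pino, \emph{A priori estimates and applications to existence-nonexistence for a semilinear elliptic system}, Indiana Univ. Math. J. 43 (1994), 77--129.

\bibitem{Gh} M. Ghergu, \emph{Steady state solutions for the Gierer--Meinhardt system in the whole space}, arXiv:2311.15927.

\bibitem{GS1} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

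\bibitem{GS2} B. Gidas and J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GM} A. Gierer and H. Meinhardt, \emph{A theory of biological pattern formation}, Kybernetik 12 (1972), 30--39.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{J} H. Jiang, \emph{Global existence of solutions of an activator-inhibitor system}, Discrete Contin. Dyn. Syst. 14 (2006), 737--751.

\bibitem{JN} H. Jiang and W.-M. Ni, \emph{A priori estimates of stationary solutions of an activator-inhibitor system}, Indiana Univ. Math. J. 56 (2007), 681--732. Statements are numbered as in arXiv:math/0610765.

\bibitem{MT} K. Masuda and K. Takahashi, \emph{Reaction-diffusion systems in the Gierer--Meinhardt theory of biological pattern formation}, Japan J. Appl. Math. 4 (1987), 47--58.

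\bibitem{Mi} Y. Miyamoto, \emph{Structure of the positive radial solutions for the supercritical Neumann problem $\varepsilon^2\Delta u-u+u^p=0$ in a ball}, J. Math. Sci. Univ. Tokyo 22 (2015), 685--739.

\bibitem{NST} W.-M. Ni, K. Suzuki and I. Takagi, \emph{The dynamics of a kinetic activator-inhibitor system}, J. Differential Equations 229 (2006), 426--465.

\bibitem{NT1} W.-M. Ni and I. Takagi, \emph{On the Neumann problem for some semilinear elliptic equations and systems of activator-inhibitor type}, Trans. Amer. Math. Soc. 297 (1986), 351--368.

\bibitem{NT2} W.-M. Ni and I. Takagi, \emph{Point condensation generated by a reaction-diffusion system in axially symmetric domains}, Japan J. Indust. Appl. Math. 12 (1995), 327--365.

\bibitem{Ta1} I. Takagi, \emph{A priori estimates for stationary solutions of an activator-inhibitor model due to Gierer and Meinhardt}, T\^ohoku Math. J. 34 (1982), 113--132.

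\bibitem{Ta2} I. Takagi, \emph{Point-condensation for a reaction-diffusion system}, J. Differential Equations 61 (1986), 208--249.

\bibitem{Tu} A. M. Turing, \emph{The chemical basis of morphogenesis}, Philos. Trans. Roy. Soc. London Ser. B 237 (1952), 37--72.

\bibitem{WW} J. Wei and M. Winter, \emph{Spikes for the Gierer--Meinhardt system in two dimensions: the strong coupling case}, J. Differential Equations 178 (2002), 478--518.

\end{thebibliography}
\end{document}
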